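\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[british]{babel}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\calclayout

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Leb}{\mathrm{L}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\Sob}{\mathrm{H}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frb}{\mathfrak{b}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\supp}{supp}

\title[A Short Counterexample in Lions' Problem]
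{Lions' Maximal Regularity Problem at the $\frac12$-H\"older Endpoint:\\
A Short Counterexample with Smooth Forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of Niebel's theorem that maximal $\mathrm{L}^2$-regularity can fail for a divergence-form equation on an interval whose real coefficient is arbitrarily close to $1$ in $\mathrm{C}^{0,1/2}([0,1];\mathrm{L}^\infty)$. The example is read off from one explicit lacunary series $w$. The solution is a smooth function plus $\partial_xw$, and the coefficient is $(1+\partial_tw)/(1+\partial_x^2w)$. With this choice the equation holds identically, and there is no remainder to estimate. The forcing is smooth, compactly supported, and independent of the size of the perturbation. The failure of maximal regularity carries over to every nonempty open subset of $\mathbb{R}^d$.
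\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Lions' maximal-regularity problem}

Let $H=\Leb^2(0,\pi)$, $V=\Sob_0^1(0,\pi)$, and $V'=\Sob^{-1}(0,\pi)$, with complex scalars. We study the problem
\begin{equation}\label{eq:problem}
  \partial_tu(t)+\mathcal A(t)u(t)=f(t),
  \qquad u(0)=0,
\end{equation}
on the time interval $[0,1]$, where
\[
  \mathcal A(t):V\to V',
  \qquad
  \mathcal A(t)v=-\partial_x\bigl(\fra(t,\cdot)\partial_xv\bigr),
\]
and the measurable coefficient $\fra$ takes its values in a compact subset of $(0,\infty)$. By Lions' theorem \cite{Lions1961}, for each $f\in\Leb^2(0,1;V')$ exactly one function
\[
  u\in\Leb^2(0,1;V)\cap\Sob^1(0,1;V')
\]
satisfies \eqref{eq:problem}. It is called the variational solution. The same holds with $(0,\pi)$ replaced by an open subset of $\R^d$ and $\mathcal A(t)=-\operatorname{div}(\fra(t,\cdot)\nabla\,\cdot\,)$. The uniqueness part of this theorem is the only result on parabolic equations that we use.

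Let $A_H(t)$ be the restriction of $\mathcal A(t)$ to
$D(A_H(t))=\{v\in V:\mathcal A(t)v\in H\}$.
Maximal $\Leb^2$-regularity means that $\partial_tu$, and hence also $A_H(\cdot)u(\cdot)$, lies in $\Leb^2(0,1;H)$ whenever $f$ does. Lions' problem asks how regular $\mathcal A$ has to be in time for this to be true.

\subsection*{The \texorpdfstring{$\frac12$}{1/2}-endpoint question}

H\"older continuity of any order $\alpha>1/2$ is enough, as Ouhabaz and Spina showed \cite{OuhabazSpina2010}. This assumption was relaxed to a Dini condition by Haak and Ouhabaz \cite{HaakOuhabaz2015}. Sufficient conditions involving exactly half a derivative are due to Auscher and Egert \cite{AuscherEgert2016} and to Achache and Ouhabaz \cite{AchacheOuhabaz2019}. A survey is given in \cite{ArendtDierFackler2017}.

On the negative side, Fackler found a $\frac12$-H\"older counterexample among abstract symmetric forms \cite[Theorem~5.1]{Fackler2017}. Bechtel, Mooney, and Veraar found counterexamples in divergence form, with non-Hermitian coefficients that are discontinuous as $\Leb^\infty$-valued paths \cite{BechtelMooneyVeraar2024}. The existence of a $\frac12$-H\"older counterexample in divergence form was predicted in \cite[Conjecture~14]{AuscherEgert2016} and proved by Niebel \cite[Theorem~1.1]{Niebel2026}.

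Our purpose is to give a simpler proof of Niebel's theorem. The following statement contains all of its assertions. In addition, the forcing is a fixed test function, whereas in \cite{Niebel2026} it is an element of $\C([0,1];H)$ that depends on $\delta$.

\begin{theorem}[Counterexample on an interval]\label{thm:main}
  There is a real-valued $f\in\C_c^\infty((0,1)\times(0,\pi))$ such that, for every $\delta>0$, some real coefficient $\fra$ with $\frac13\le\fra\le3$ has the following properties.
  \begin{enumerate}[label=\textup{(\roman*)}]
    \item It belongs to $\C^{0,1/2}([0,1];\Leb^\infty(0,\pi))$, and
          \[
            \norm{\fra-1}_{\C^{0,1/2}([0,1];\Leb^\infty(0,\pi))}<\delta.
          \]
    \item It does not belong to $\C^{0,\alpha}([0,1];\Leb^\infty(0,\pi))$ for any $\frac12<\alpha<1$.
    \item The unique variational solution $u$ of \eqref{eq:problem} is real-valued, solves the equation in $V'$ at every $t\in[0,1]$, and satisfies
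          \[
            u\in\C([0,1];V)\cap\C^1([0,1];V')\cap W^{1,1}(0,1;H).
          \]
    \item We have $u(t)\in D(A_H(t))$ for every $t\in[0,1]$. Both $\partial_tu$ and $A_H(\cdot)u(\cdot)$ lie in $\Leb^q(0,1;H)$ for all $1\le q<2$, and neither lies in $\Leb^2(0,1;H)$.
  \end{enumerate}
  Thus maximal $\Leb^2$-regularity fails for $\fra$.
\end{theorem}

Since the solution has compact support, the results of \cite{Niebel2026} on the full space and on bounded domains follow as well.

\begin{corollary}[Counterexamples on open sets]\label{cor:domains}
  Let $d\ge1$, let $\Omega\subset\R^d$ be open and nonempty, and let $\delta>0$. There are a real scalar coefficient $\frac13\le\frb\le3$ and a real-valued $F\in\C([0,1];\Leb^2(\Omega))$ such that
  \[
    \norm{\frb-1}_{\C^{0,1/2}([0,1];\Leb^\infty(\Omega))}<\delta,
    \qquad
    \frb\notin\C^{0,\alpha}([0,1];\Leb^\infty(\Omega))
    \quad\bigl(\tfrac12<\alpha<1\bigr),
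  \]
  and such that the following holds. The variational solution of
  \begin{equation}\label{eq:problem-domain}
    \partial_tU-\operatorname{div}(\frb\nabla U)=F,\qquad U(0)=0,
  \end{equation}
  is real-valued, solves the equation in $\Sob^{-1}(\Omega)$ at every time, and lies in
  \[
    \C([0,1];\Sob_0^1(\Omega))\cap\C^1([0,1];\Sob^{-1}(\Omega))
    \cap W^{1,1}(0,1;\Leb^2(\Omega)),
  \]
  but neither $\partial_tU$ nor $\operatorname{div}(\frb\nabla U)$ lies in $\Leb^2(0,1;\Leb^2(\Omega))$.
\end{corollary}

\subsection*{Mechanism}

We prescribe the solution and its flux $\fra\partial_xu$, and obtain the coefficient by division. Start from the solution $u=x$ of the heat equation, whose flux is $1$. Given a function $w$, which we call the potential, add $\partial_xw$ to the solution and $\partial_tw$ to the flux. The conservation law survives, because mixed derivatives commute:
\[
  \partial_t(x+\partial_xw)=\partial_x(1+\partial_tw).
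\]
In other words,
\[
  u=x+\partial_xw
  \quad\text{solves}\quad
  \partial_tu=\partial_x(\fra\partial_xu)
  \quad\text{with}\quad
  \fra=\frac{1+\partial_tw}{1+\partial_x^2w}.
\]
The task is therefore to find a compactly supported $w$ for which $\partial_tw$ and $\partial_x^2w$ are small and $\frac12$-H\"older continuous in time, while $\partial_x\partial_tw$ is not square integrable.

Consider a mode of amplitude $K^{-3}$ with frequency $K$ in space and $K^2$ in time. It contributes $K^{-1}$ to $\partial_tw$ and $\partial_x^2w$, which is what the H\"older condition permits, and it contributes a term of size one to $\partial_x\partial_tw$. We add a lacunary sequence of such modes and let the $n$-th one live for a time $1/n$. By orthogonality, the squared $\Leb^2$-norm of $\partial_x\partial_tw$ is then a multiple of $\sum_n1/n$. We take $K=n!$, so that each lifetime consists of whole periods and the modes need no smooth cutoff.

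The use of parabolically scaled lacunary modes, with orthogonality leading to the harmonic series, is taken from \cite{Niebel2026}. Choosing the solution before the operator is Fackler's strategy \cite[Section~2]{Fackler2017}. Section~\ref{sec:comparison} gives a fuller comparison.

\subsection*{Notation}

We abbreviate $X=\C^{0,1/2}([0,1];\Leb^\infty(0,\pi))$ and use the norm
\[
  \norm{g}_X=\sup_t\norm{g(t)}_\infty
  +\sup_{s\ne t}\frac{\norm{g(t)-g(s)}_\infty}{\abs{t-s}^{1/2}}.
\]
This space is a Banach algebra: $\norm{g_1g_2}_X\le\norm{g_1}_X\norm{g_2}_X$ and $\norm{1}_X=1$. The symbol $\lesssim$ hides only absolute constants.

\section{Oscillatory modes and the potential}

For integers $n\ge3$, let
\[
  K_n=n!,\qquad
  I_n=\Bigl(\frac12,\frac12+\frac1n\Bigr),\qquad
  J=(1,2),
\]
and define the temporal and spatial modes
\[
  y_n(t)=\one_{I_n}(t)\sin^2(\pi K_n^2t),
  \qquad
  p_n(x)=\one_J(x)\sin^2(\pi K_nx).
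\]
The numbers $K_n$, $K_n^2/2$, and $K_n^2/n$ are integers, so both squared sines are cut off at double zeros. Hence $y_n$ and $p_n$ are of class $\C^1$ on $\R$, their derivatives are Lipschitz continuous, and
\begin{equation}\label{eq:mode-bounds}
  \|y_n^{(k)}\|_\infty\lesssim K_n^{2k},
  \qquad
  \|p_n^{(k)}\|_\infty\lesssim K_n^{k},
  \qquad k=0,1,2.
\end{equation}
For $\eps>0$, the potential is
\begin{equation}\label{eq:w-def}
  w(t,x)=\eps\sum_{n=3}^\infty K_n^{-3}y_n(t)p_n(x).
\end{equation}
By \eqref{eq:mode-bounds} and $\sum_nK_n^{-1}<\infty$, this series converges absolutely in
\begin{equation}\label{eq:w-class}
  \C^1([0,1];\Leb^\infty(0,\pi))\cap\C([0,1];W^{2,\infty}(0,\pi)).
\end{equation}
So $\partial_tw$, $\partial_xw$, and $\partial_x^2w$ may be computed term by term. They vanish outside
\[
  Q=\bigl[\tfrac12,\tfrac56\bigr]\times[1,2]\subset(0,1)\times(0,\pi).
\]
At a fixed time $t$ all these sums are finite, since only indices with $t\in I_n$ contribute. There is no such index if $t\le\frac12$, and there are fewer than $(t-\frac12)^{-1}$ if $t>\frac12$.

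\begin{lemma}[H\"older bounds]\label{lem:holder}
  There is an absolute constant $C_0$ such that
  \[
    \norm{\partial_tw}_X+\norm{\partial_x^2w}_X\le C_0\eps.
  \]
\end{lemma}

\begin{proof}
  Let $g$ be $\partial_tw$ or $\partial_x^2w$. By \eqref{eq:mode-bounds}, the $n$-th term of $g$ has size $\lesssim\eps K_n^{-1}$ and Lipschitz constant $\lesssim\eps K_n$ in time, uniformly in $x$. Hence $\norm{g(t)}_\infty\lesssim\eps$ and, for $h=\abs{t-s}>0$,
  \[
    \norm{g(t)-g(s)}_\infty
    \lesssim\eps h\sum_{K_n\le h^{-1/2}}K_n
    +\eps\sum_{K_n>h^{-1/2}}K_n^{-1}
    \le4\eps h^{1/2}.
  \]
  In the last step, each sum is at most twice its largest term because $K_{n+1}\ge2K_n$.
\end{proof}

\begin{lemma}[The mixed derivative]\label{lem:mixed}
  We have $\partial_x\partial_tw(t)\in H$ for every $t\in[0,1]$. Moreover, $\partial_x\partial_tw$ belongs to $\Leb^q(0,1;H)$ for $1\le q<2$, but not for $q=2$.
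\end{lemma}

\begin{proof}
  Differentiating the finite sum $\partial_tw(t)$ in space, we obtain
  \[
    \partial_x\partial_tw(t,x)
    =\eps\pi^2\sum_{n\ge3}\one_{I_n}(t)\sin(2\pi K_n^2t)\,
    \one_J(x)\sin(2\pi K_nx).
  \]
  This lies in $H$ for each $t$, and it is measurable as a pointwise limit of continuous $H$-valued functions. The functions $\sin(2\pi K_nx)$ are orthogonal in $\Leb^2(J)$ with squared norm $\frac12$, so
  \begin{equation}\label{eq:mixed-norm}
    \norm{\partial_x\partial_tw(t)}_H^2
    =\frac{\eps^2\pi^4}{2}\sum_{n\ge3}\one_{I_n}(t)\sin^2(2\pi K_n^2t).
  \end{equation}
  Counting the nonzero terms gives $\norm{\partial_x\partial_tw(t)}_H\lesssim\eps\abs{t-\frac12}^{-1/2}$, and this bound is in $\Leb^q(0,1)$ for $q<2$. On the other hand, $I_n$ consists of whole periods of $\sin(2\pi K_n^2t)$. Integrating \eqref{eq:mixed-norm} therefore yields
  \[
    \int_0^1\norm{\partial_x\partial_tw(t)}_H^2\dd t
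    =\frac{\eps^2\pi^4}{4}\sum_{n\ge3}\frac1n=\infty.
    \qedhere
  \]
\end{proof}

\section{The coefficient}

From now on, let $C_0\eps\le\frac12$, and set
\begin{equation}\label{eq:a-def}
  \fra=\frac{1+\partial_tw}{1+\partial_x^2w}.
\end{equation}

\begin{proposition}[Ellipticity and exact H\"older exponent]\label{prop:coefficient}
  We have $\frac13\le\fra\le3$ and $\norm{\fra-1}_X\le2C_0\eps$. If $\frac12<\alpha<1$, then $\fra\notin\C^{0,\alpha}([0,1];\Leb^\infty(0,\pi))$.
\end{proposition}

\begin{proof}
  By Lemma~\ref{lem:holder}, the numerator and the denominator in \eqref{eq:a-def} take values in $[\frac12,\frac32]$, which gives the first claim. The Neumann series in $X$ shows that $\norm{(1+\partial_x^2w)^{-1}}_X\le2$. Hence
  \[
    \norm{\fra-1}_X
    =\norm{\frac{\partial_tw-\partial_x^2w}{1+\partial_x^2w}}_X
    \le2C_0\eps.
  \]

  For the last claim, we evaluate at $x=\frac32$ and $t_n=\frac12+\frac12K_n^{-2}\in I_n$. Every $K_m$ is even, so $p_m(\frac32)=0$ and $p_m''(\frac32)=2\pi^2K_m^2$. Since $y_n(t_n)=1$ and all $y_m$ are nonnegative,
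  \[
    \partial_tw\bigl(t_n,\tfrac32\bigr)=0,
    \qquad
    \sigma_n:=\partial_x^2w\bigl(t_n,\tfrac32\bigr)\ge2\pi^2\eps K_n^{-1}.
  \]
  The finite sums $\partial_tw(t_n)$ and $\partial_x^2w(t_n)$ are continuous on $J$. Thus $\sigma_n\le\frac12$, and $\fra(t_n)$ is continuous on $J$. As $\fra(\frac12,\cdot)=1$, it follows that
  \[
    \norm{\fra(t_n)-\fra\bigl(\tfrac12\bigr)}_\infty
    \ge1-\frac1{1+\sigma_n}
    \ge\frac{\sigma_n}2
    \ge\eps\abs{t_n-\tfrac12}^{1/2}.
  \]
  Letting $n\to\infty$ excludes every exponent $\alpha>\frac12$.
\end{proof}

\section{The variational solution and the forcing}

Fix a real-valued $\phi\in\C_c^\infty((0,1)\times(0,\pi))$ with $\phi(t,x)=x$ near $Q$, and define
\begin{equation}\label{eq:u-def}
  u=\phi+\partial_xw,
  \qquad
  f=\partial_t\phi-\partial_x^2\phi.
\end{equation}
Both functions are real-valued, and $f$ is a test function that does not depend on $\eps$.

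\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Choose $\eps>0$ with $2C_0\eps<\min\{1,\delta\}$. Proposition~\ref{prop:coefficient} gives the ellipticity bounds, (i), and (ii).

  The potential lies in the space \eqref{eq:w-class} and vanishes outside $Q$, and $\partial_x:H\to V'$ is bounded. Therefore $u\in\C([0,1];V)\cap\C^1([0,1];V')$, $u(0)=0$, and
  \begin{equation}\label{eq:time-derivative}
    \partial_tu(t)=\partial_t\phi(t)+\partial_x\partial_tw(t).
  \end{equation}
  For every $t$ and almost every $x$, the flux is
  \begin{equation}\label{eq:flux}
    \fra\,\partial_xu=\partial_x\phi+\partial_tw.
  \end{equation}
  Indeed, on $Q$ we have $\partial_x\phi=1$ and $\partial_xu=1+\partial_x^2w$, so that \eqref{eq:flux} is the definition of $\fra$. Outside $Q$, both sides equal $\partial_x\phi$. Applying $-\partial_x$ gives
  \begin{equation}\label{eq:elliptic-part}
    \mathcal A(t)u(t)=-\partial_x^2\phi(t)-\partial_x\partial_tw(t).
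  \end{equation}
  The sum of \eqref{eq:time-derivative} and \eqref{eq:elliptic-part} is the equation in \eqref{eq:problem}, at every $t\in[0,1]$. By Lions' theorem, $u$ is the unique variational solution.

  Since $\phi$ is smooth, (iv) follows from \eqref{eq:time-derivative}, \eqref{eq:elliptic-part}, and Lemma~\ref{lem:mixed}. Finally, $u(t)=\int_0^t\partial_su(s)\dd s$ with an integrand in $\Leb^1(0,1;H)$. So $u\in W^{1,1}(0,1;H)$, and (iii) is proved too.
\end{proof}

\section{Full-space and bounded-domain consequences}

We pass to other domains by the tensor product and rescaling used in \cite[Section~6]{Niebel2026}.

\begin{proof}[Proof of Corollary~\ref{cor:domains}]
  The functions $u$, $f$, and $\fra-1$ have compact support in $(0,1)\times(0,\pi)$. After extending them by zero, we thus have $\partial_tu-\partial_x(\fra\partial_xu)=f$ in $\mathcal D'(\R^2)$.

  Choose $x_0\in\R^d$ and $0<r\le1$ with $x_0+r([0,\pi]\times[-1,1]^{d-1})\subset\Omega$, and a real-valued $\chi\in\C_c^\infty((-1,1)^{d-1})$ with $\Leb^2$-norm one. If $d=1$, read $\chi=1$ and $\Delta\chi=0$. In the variables $s=r^{-2}t$ and $(z_1,z')=r^{-1}(x-x_0)$, put
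  \begin{gather*}
    \frb(t,x)=\fra(s,z_1),
    \qquad
    U(t,x)=u(s,z_1)\chi(z'),\\
    F(t,x)=r^{-2}\bigl(f(s,z_1)\chi(z')-\fra(s,z_1)u(s,z_1)\Delta\chi(z')\bigr).
  \end{gather*}
  As $\frb$ does not depend on $z'$, these functions satisfy \eqref{eq:problem-domain} in distributions. Theorem~\ref{thm:main} gives
  \[
    U\in\C([0,1];\Sob_0^1(\Omega))\cap W^{1,1}(0,1;\Leb^2(\Omega)),
    \qquad
    F\in\C([0,1];\Leb^2(\Omega)).
  \]
  Hence $F+\operatorname{div}(\frb\nabla U)$ is continuous with values in $\Sob^{-1}(\Omega)$. It follows that $U\in\C^1([0,1];\Sob^{-1}(\Omega))$, that the equation holds at every time, and that $U$ is the variational solution. Moreover,
  \[
    \int_0^1\norm{\partial_tU(t)}_{\Leb^2(\Omega)}^2\dd t
    =r^{d-2}\int_0^1\norm{\partial_su(s)}_H^2\dd s=\infty,
  \]
  and by the equation $\operatorname{div}(\frb\nabla U)$ is not square integrable either.

  Lastly, $\frb(0)=1$ and
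  \[
    \norm{\frb(t)-\frb(t')}_{\Leb^\infty(\Omega)}
    =\norm{\fra(r^{-2}t)-\fra(r^{-2}t')}_{\Leb^\infty(0,\pi)}.
  \]
  By Proposition~\ref{prop:coefficient}, $\frb$ has no H\"older exponent above $\frac12$, and the $\C^{0,1/2}$-norm of $\frb-1$ is at most $2C_0\eps/r$. Since $r$ depends only on $\Omega$, this is less than $\delta$ for small $\eps$.
\end{proof}

\section{Comparison with constructions in the literature}\label{sec:comparison}

In \cite{Niebel2026} the coefficient is fixed first, as a double series over time blocks and frequencies. Each of its modes is matched with a corrector that solves an ordinary differential equation up to a cutoff error, and the forcing collects whatever does not cancel. One then has to show that the cutoff errors, the lower-order terms, and the interaction of all coefficient modes with all correctors add up to a continuous $H$-valued function \cite[Sections~4 and~5]{Niebel2026}. Here the identity \eqref{eq:flux} replaces all of these steps, and the nested intervals $I_n$ replace the blocks and their cutoffs. Two ingredients are common to both proofs. One is the orthogonality argument in Lemma~\ref{lem:mixed}. The other is the splitting of a lacunary sum in Lemma~\ref{lem:holder}, which is the classical H\"older estimate for Weierstrass functions; see \cite{Hardy1916}.

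The algebra behind \eqref{eq:a-def} is also familiar. Near $Q$, the function $v=t+\frac12x^2+w$ solves $\partial_tv=\fra\,\partial_x^2v$, and $u=\partial_xv$. This is the usual passage from non-divergence to divergence form in one dimension; see \cite{Krylov2016} for counterexamples with measurable coefficients in both forms. Auscher, Egert, and Kosmala \cite{AuscherEgertKosmala2026} likewise recover a coefficient as the quotient of a flux and a gradient, in order to construct unbounded self-similar solutions with complex coefficients.

\begin{remark}[A common operator domain]
  Our coefficient may jump at $x=1$ and $x=2$. Niebel's is smooth in $x$ at each time, which gives the further property $D(A_H(t))=\Sob^2(0,\pi)\cap V$ \cite[Proposition~3.4]{Niebel2026}. To obtain this here, replace $\one_J$ in the definition of $p_n$ by a real-valued $\zeta\in\C_c^\infty(0,3)$ with $\zeta=1$ on $J$, and take $Q=[\frac12,\frac56]\times\supp\zeta$. The bounds \eqref{eq:mode-bounds} persist and $w$ is unchanged for $x\in J$, so only the upper bound in Lemma~\ref{lem:mixed} needs checking. The terms of $\partial_x\partial_tw(t)$ that contain $\zeta$ are estimated as before, using orthogonality on $(0,3)$. Those that contain $\zeta'$ have total size $\lesssim\eps\norm{\zeta'}_\infty\sum_nK_n^{-1}$. Thus Theorem~\ref{thm:main} holds for the modified example. Now $\fra(t)$ and $1/\fra(t)$ are smooth on $[0,\pi]$, so for $v\in V$ we have $\fra(t)\partial_xv\in\Sob^1(0,\pi)$ if and only if $v\in\Sob^2(0,\pi)$.
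\end{remark}

\end{document}
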